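\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{Random transverse field Ising model in dimension $d>1$ : \\
non-perturbative lower bounds on the fluctuations of the correlation in the disordered phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monthus and Garel argued, from lowest-order perturbation theory and an analogy with the
directed polymer, that the ground-state correlation of the random transverse field Ising model
behaves as $\ln C(r)\simeq -r/\xi_{typ}+r^{\omega}u$. We prove lower bounds on the second term
for the full quantum Hamiltonian.
(i) In $d=2$, for arbitrarily weak disorder with a regular density, $\omega\ge 1/5$, where
$\omega$ is defined from the largest deviation in a box. This holds wherever the averaged
correlation length and the dynamical exponent are finite, so that Griffiths singularities are
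allowed.
(ii) In every finite dimension $d\ge2$, in the gapped part of the disordered phase,
$\xi_{av}>\xi_{typ}$ implies that $\E|\ln C(r)+r/\xi_{typ}|$ exceeds $(\ln r)^{1+a}$ along a
sequence of distances, with $a=a(d)>0$. The logarithmic correction that characterizes the
localized phase on the Cayley tree is therefore impossible on any hypercubic lattice.
The exact value of $\omega$ and the nature of the critical point are not determined here.
\end{abstract}

\maketitle

\section{Introduction}

We consider, on $\mathbb{Z}^d$ and at zero temperature, the Hamiltonian
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}J_{ij}\sigma^z_i\sigma^z_j-\sum_i h_i\sigma^x_i ,
\end{equation}
where the couplings $J_{ij}>0$ and the fields $h_i>0$ form two independent i.i.d.\ families.
In $d=1$ the model is understood in detail \cite{fisher}, and $\ln C(r)$ fluctuates as $r^{1/2}$.
For $d>1$, most of what is known comes from numerical strong disorder renormalization
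\cite{motrunich,kovacs} and from quantum Monte Carlo (see \cite{kramer} and references therein).
Rigorous work has established the existence of a phase with exponentially decaying spatial
correlations \cite{klein}.

Monthus and Garel \cite{MG} kept the lowest order in $J_{ij}/h_i$, retained only directed paths,
and obtained
\begin{equation}
\ln C(r)\simeq -\frac{r}{\xi_{typ}}+r^{\omega}u ,
\label{scaling}
\end{equation}
with $u$ of order one and $\omega$ the droplet exponent of the directed polymer in $d-1$ transverse
dimensions. Their conclusions on infinite-disorder behaviour rest on two assumptions.
The first is that $\omega>0$ survives beyond the lowest order, throughout the disordered phase.
In $d=2$ this was later tested numerically within approximate schemes \cite{MG2}.
The second is that the localized polymer does not behave in high dimension as it does on the
Cayley tree, where $\omega=0$. The existence of such an upper critical dimension remains
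disputed \cite{lapas}.

Our purpose is to obtain statements on both points for the quantum model itself, with no expansion
and no directedness. We prove $\omega>0$ in $d=2$, and we exclude the tree behaviour in every
finite $d$. To our knowledge, no diverging lower bound on the correction in Eq.~(\ref{scaling}),
beyond the order $\ln r$ of a power-law prefactor, has been published for this model in $d>1$.

Several ideas are borrowed. The value $1/5$ comes from combining the change of measure of Wehr and
Aizenman \cite{WA} with the curvature argument of Newman and Piza \cite{NP}, both developed for
classical models. To apply them to the quantum model we use an inequality of Grimmett and Piza
\cite{GP}, together with a rescaling of imaginary time. The second result uses fractional moments,
as in \cite{CV}. It also uses an idea of Junk and Lacoin \cite{JL}: favourable regions that are
absent from a typical box of polynomial size can be located unambiguously. They used it to identify
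strong and very strong disorder for polymers. Here it drives an iteration that makes such regions
cheaper and cheaper. A related result for first-passage percolation is the divergence of the
non-random correction in all dimensions \cite{nakajima}.

Section \ref{sec_res} states the results. Section \ref{sec_two} treats $d=2$, and Section
\ref{sec_all} treats arbitrary $d$. Section \ref{sec_tree} compares with the Cayley tree, and
Section \ref{sec_concl} concludes. The correlation inequalities (P1)--(P4) used in the text are
collected in the Appendix.

\section{Statistics of the two-point correlation}
\label{sec_res}

\subsection{Definitions}

For the ground state of a region $\Lambda$ with free boundary conditions, put
\begin{equation}
G^\Lambda(x,y;t)=\langle\sigma^z_x e^{-|t|({\cal H}-E_0)}\sigma^z_y\rangle ,\qquad
C^\Lambda(x,y)=G^\Lambda(x,y;0),\qquad
\chi^\Lambda(x,y)=\int_{-\infty}^{\infty}dt\,G^\Lambda(x,y;t).
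\end{equation}
Infinite regions are defined by monotone limits, and the superscript is dropped for
$\Lambda=\mathbb{Z}^d$. We write $\E$ and $\Prob$ for the disorder average and probability.
We always assume that $\E e^{\epsilon|\ln J|}$ and $\E e^{\epsilon|\ln h|}$ are finite for some
$\epsilon>0$. The symbols $c$ and $A$ denote positive constants that may change from line to line.

By (P1), $-\ln C$ obeys the triangle inequality. Hence
$\|v\|=-\lim_k k^{-1}\E\ln C(0,kv)$ exists and extends to a seminorm on $\mathbb{R}^d$.
It is the inverse typical correlation length in the direction $v$. The last term of
Eq.~(\ref{scaling}) is
\begin{equation}
X(x,y)=\ln C(x,y)+\|y-x\| .
\end{equation}
With $\Lambda_n=[-n,n]^d$, we measure its size by
\begin{equation}
D(n)=\E\max_{x,y\in\Lambda_n}|X(x,y)| ,\qquad \Delta(r)=\E|X(0,re_1)| .
\end{equation}
If Eq.~(\ref{scaling}) holds with all the moments of $u$ bounded uniformly, then
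$D(n)\le n^{\omega+o(1)}$. Along the axis we set
\begin{equation}
\frac1{\xi_{typ}}=\|e_1\| ,\qquad \frac1{\xi_{av}}=-\lim_{r\to\infty}\frac1r\ln\E\, C(0,re_1).
\end{equation}
The last limit exists by (P1) and the Harris inequality.

\subsection{Dimension $d=2$}

We use the two properties by which the disordered phase is described in \cite{MG}.

(H1) \emph{Finite averaged correlation length}: $\E\,C(0,x)\le Ae^{-c|x|}$.

(H2) \emph{Finite dynamical exponent}: for some $z<\infty$, with probability tending to one, the
lowest odd level of $\Lambda_n$ lies at least $n^{-z}$ above the ground state.

\medskip
\noindent{\bf Theorem 1.} {\it Let $d=2$ and assume (H1) and (H2). Assume that at least one of
$\ln J$ and $\ln h$ has a density with finite Fisher information. Then}
\begin{equation}
\limsup_{n\to\infty}\frac{\ln D(n)}{\ln n}\ge\frac15 .
\end{equation}

The disorder may be arbitrarily weak. Log-normal fields with uniform couplings, for instance,
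satisfy the assumptions on the distribution.

\subsection{Arbitrary dimension}

We call the model \emph{gapped} if $J\in[J_-,J_+]$ and $h\in[h_-,h_+]$, with positive and finite
endpoints, and if the pure model with parameters $(J_+,h_-)$ satisfies
\begin{equation}
G(x,y;t)\le Ae^{-m(|x-y|+|t|)}
\label{gapped}
\end{equation}
for some $m>0$. By (P1), Eq.~(\ref{gapped}) then holds in every sample and every region.
It follows by iterating (P3) with a single site when $2dJ_+<h_-$. By the sharpness of the pure
transition \cite{BG} and the Simon--Lieb inequality, it extends up to the critical ratio of the
pure model. A gapped model satisfies (H1) and (H2), so that Theorem 1 needs no assumption on the
decay there.

\medskip
\noindent{\bf Theorem 2.} {\it For every $d\ge2$ there is $a=a(d)>0$ such that every gapped model
with $\xi_{av}>\xi_{typ}$ satisfies}
\begin{equation}
\limsup_{r\to\infty}\frac{\Delta(r)}{(\ln r)^{1+a}}=\infty .
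\end{equation}

The condition $\xi_{av}>\xi_{typ}$ is the analogue of the localized phase of the polymer, where the
quenched and annealed free energies differ. It can be checked at strong disorder in every
dimension. Take $J$ uniform with $2dJ<h_-$, and $h=h_-$ with probability $p<(4d)^{-2}$, $h=h_+$
otherwise. Setting $h=h_-$ all along the axis gives
$1/\xi_{av}\le\ln(\sqrt{J^2+4h_-^2}/(pJ))$.
On the other hand, with probability at least $1-(4d\sqrt p)^r$, every self-avoiding walk of $r$
steps from the origin visits at least $r/2$ sites with $h=h_+$. Iterating (P3) with a single site
bounds $\chi$ by the sum over all walks of the products of the $J/h_i$, and so
$1/\xi_{typ}\ge\frac12\ln(h_+/h_-)$. Thus $\xi_{av}>\xi_{typ}$ when $h_+$ is large.

\section{Dimension $d=2$ : proof of Theorem 1}
\label{sec_two}

Suppose that $D(n)\le n^{\omega_0}$ for all large $n$, with $\omega_0<1/5$. Fix
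$\omega_1\in(\omega_0,1/5)$. In this section $|\cdot|$ is the Euclidean norm. By Markov's inequality
and the hypotheses, the following properties hold in $\Lambda_n$ with probability tending to one:

(a) $|X(x,x')|\le n^{\omega_1}$ for all $x,x'$;

(b) $G^{\Lambda_n}(x,x';t)\le\exp(-|t|n^{-z})$;

(c) $C(x,x')\le\exp(-c\ln^2n)$ whenever $|x-x'|\ge\ln^2n$;

(d) all the couplings and fields are at most $n^A$.

\noindent We fix such a sample. We shall modify it slightly, in a way that is statistically hard to
detect but destroys (a).

\subsection{Choice of a tube}

Let $v$ minimize $\|\cdot\|$ on the Euclidean unit circle, and put $b=\|v\|$. Then $b>0$ by (H1) and
Jensen's inequality, and $\|w\|\ge b|w|$ for all $w$. Let $y$ be a lattice point nearest to $nv/2$,
so that $\|y\|=b|y|+O(1)$. Let $S$ be the set of sites within distance $n^{3/5}$ of the segment
$[0,y]$. It has $O(n^{8/5})$ sites.

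The ellipse $|w|+|y-w|\le|y|+e$ lies within distance $\frac12\sqrt{2|y|e+e^2}$ of the segment.
Therefore, for every bond $(u,u')$ with $u\in S$ and $u'\notin S$,
\begin{equation}
\|u\|+\|y-u'\|\ge\|y\|+cn^{1/5}.
\label{curv}
\end{equation}

The modified sample, denoted by a prime, is obtained by $J\to e^{-\delta}J$ on the bonds inside
$S$, or by $h\to e^{\delta}h$ on the sites of $S$. We use whichever variable has finite Fisher
information, and we take
\begin{equation}
\delta=\epsilon_0\,n^{-4/5}.
\end{equation}

\subsection{Contribution of the exterior of the tube}

The modification lowers all correlations. Hence (P3) gives
\begin{equation}
C'(0,y)\le C'^{\,S}(0,y)+\sum_{u\in S,\,u'\notin S}\chi^S(0,u)J_{uu'}C(u',y).
\end{equation}
By (a) we have $|\ln C(0,u)|\le An$. Then (b) and Eq.~(\ref{timeint}) give
$\chi^S(0,u)\le n^{z+2}C(0,u)$. Using (a), (d) and Eq.~(\ref{curv}), we obtain
\begin{equation}
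C'(0,y)\le C'^{\,S}(0,y)+e^{-\|y\|-cn^{1/5}} .
\label{outside}
\end{equation}

\subsection{Contribution of the tube}

Multiplying the Hamiltonian of $S$ by a constant does not change its ground state. So, for either
modification, $C'^{\,S}$ is the correlation in $S$ with parameters $(e^{-\theta/2}J,e^{\theta/2}h)$
at $\theta=\delta$.

Let $\phi_\theta$ be the corresponding random-cluster measure (P4), at a large inverse temperature
$\beta$. Let ${\cal A}$ be the event that $(0,0)$ is connected to $(y,0)$. Let $N$ be the number of
links minus the number of cuts. Then $\phi_\theta$ has density proportional to $e^{-\theta N/2}$
with respect to $\phi_0$.

Let $H$ be the smallest number of moves needed to realize ${\cal A}$, where a move adds a link or
deletes a cut. A move raises $N$ by one and lowers $H$ by at most one, so that $N+H$ is increasing.
Moreover $H=0$ on ${\cal A}$. As in \cite{GP}, the FKG inequality gives
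\begin{equation}
-\frac{d}{d\theta}\ln\phi_\theta({\cal A})
=\frac{{\rm Cov}(N,1_{\cal A})}{2\phi_\theta({\cal A})}
\ge-\frac{{\rm Cov}(H,1_{\cal A})}{2\phi_\theta({\cal A})}=\frac12\phi_\theta(H).
\label{gp}
\end{equation}
The rescaling is needed here. If only the links were varied, $N+H$ would not be monotone in the cuts.

To bound $H$, put $T=n^{z+1}$. Call a cluster large if its spatial diameter is at least $\ln^2n$, or
if its extent in time exceeds $T$. Suppose that no large cluster meets the window
$S\times[-(n+1)T,(n+1)T]$. If $H\le n$, there is a chain of at most $H+1$ adjacent clusters from
$(0,0)$ to $(y,0)$. Each of them meets the window, so that $(H+1)(\ln^2n+1)\ge|y|$. In all cases
$H\ge n/(3\ln^2n)$.

It remains to show that large clusters are unlikely. Their presence is an increasing event, so it is
enough to consider $\theta=0$. Divide the time lines into intervals of length $n^{-A}$. By (d) and
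(P4), two given intervals contain no cut with probability at least $e^{-4}$. By FKG, the probability
that they are connected is then at most $e^4$ times the correlation between their midpoints.

A large cluster meeting the window connects two intervals of the window enlarged by $T$. These are
either at least $\ln^2n$ apart in space, or at least $T-2$ apart in time. There are polynomially many
such pairs. By (b), (c) and (P2), each is connected with probability at most $Ae^{-c\ln^2n}$ once
$\beta$ is large. Hence $\phi_\theta(H)\ge n/(6\ln^2n)$ for $0\le\theta\le\delta$.

Integrating Eq.~(\ref{gp}) and letting $\beta\to\infty$ yields
\begin{equation}
C'^{\,S}(0,y)\le C(0,y)\exp\left(-\frac{\epsilon_0\,n^{1/5}}{12\ln^2n}\right).
\label{inside}
\end{equation}

\subsection{Change of measure}

Eqs.~(\ref{outside}) and (\ref{inside}), together with (a), show that
$X'(0,y)\le-n^{1/5}/\ln^3n$ with probability tending to one. By (a), the same event has probability
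tending to zero for the original sample.

The two laws differ by a shift $\delta$ of $M=O(n^{8/5})$ independent variables with Fisher
information $I$. The squared Hellinger distance is at most $I\delta^2/4$ per variable, and it is
subadditive. The total variation distance is therefore at most
$\frac12\delta\sqrt{MI}=O(\epsilon_0)$, which is less than $1/2$ for small $\epsilon_0$.
This contradiction proves Theorem 1.

\section{Arbitrary dimension : proof of Theorem 2}
\label{sec_all}

In this section $|\cdot|$ is the $\ell^1$ norm, $\xi=\xi_{typ}$, and
$\kappa=J_-/\sqrt{J_-^2+4h_+^2}$. We shall find $a<1$, so we may assume
\begin{equation}
\Delta(r)\le\ln^2r\qquad\text{for all large }r,
\label{apriori}
\end{equation}
since otherwise there is nothing to prove.

\subsection{Bridges}

Let $u$ be a displacement with first coordinate $u_1=n\ge1$. Let $\Sigma$ be the slab
$x_1\le w_1<x_1+n$. We define the weight of the \emph{bridge} from $x$ to $x+u$ as
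\begin{equation}
V(x,x+u)=\kappa\,e^{n/\xi}\,C^{\Sigma}(x,x+u-e_1).
\end{equation}
Bridges in disjoint slabs are independent. By (P1),
\begin{equation}
V(x,z)\ge V(x,y)V(y,z),\qquad V(0,ne_1)\le e^{X(0,ne_1)},\qquad V(0,u)\le e^{n/\xi}.
\label{super}
\end{equation}
For a sufficiently large constant $R$, Eq.~(\ref{gapped}) has two further consequences.

First,
\begin{equation}
V(0,u)\le e^{-m|u|/2}\qquad\text{for }|u|>Ru_1 .
\label{far}
\end{equation}

Second, let $V^{loc}(x,x+u)$ be defined with $\Sigma$ restricted to the ball of radius $R|u|$ around
$x$. By (P3), this restriction lowers the correlation by at most $A(R|u|)^de^{-mR|u|}\le\kappa^{|u|}$.
The restricted correlation is itself at least $\kappa^{|u|}$. Hence
\begin{equation}
V/2\le V^{loc}\le V .
\label{loc}
\end{equation}

\subsection{Decomposition of the correlation into bridges}

Split a region $\Lambda$ into $\Lambda_-=\Lambda\cap\{w_1\le r\}$ and $\Lambda_+=\Lambda\cap\{w_1>r\}$.
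For $x\in\Lambda_-$ and $y\in\Lambda_+$, (P3) gives
\begin{equation}
\chi^\Lambda(x,y)\le J_+\sum_{p:\,p_1=r}\chi^{\Lambda_-}(x,p)\,\chi^\Lambda(p+e_1,y).
\label{first}
\end{equation}
For $q_1=r+1$, we apply (P3) from $y$ with the set $\Lambda_+$, and we use Eq.~(\ref{gapped}). This gives
\begin{equation}
\chi^\Lambda(q,y)\le\sum_{w:\,w_1=0}K(w)\,\chi^{\Lambda_+}(q+w,y),\qquad K(w)=Ae^{-m|w|}.
\label{last}
\end{equation}

Now take $N=Mn$, $x=0$ and $y=(N-1)e_1$. Eq.~(\ref{last}) and its mirror image confine the
correlation to the slab $0\le w_1<N$. Eqs.~(\ref{first}) and (\ref{last}) then cut it into $M$ slabs
of width $n$. We have $C\le h_+\chi$. In each slab, Eq.~(\ref{timeint}) and the bound
$C^\Sigma\ge\kappa^{|u|}$ give $\chi^\Sigma\le A|u|\,C^\Sigma$. After enlarging the constant in $K$
and dropping the constraint on the final point, we obtain
\begin{equation}
e^{X(0,(N-1)e_1)}\le\sum K(w^{(0)})\prod_{i=1}^M|u^{(i)}|\;V(x^{(i)},x^{(i)}+u^{(i)})\,K(w^{(i)}).
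\label{decomp}
\end{equation}
The sum runs over all $u^{(i)}$ with first coordinate $n$ and all $w^{(i)}$ with first coordinate $0$.
The starting points are $x^{(1)}=w^{(0)}$ and $x^{(i+1)}=x^{(i)}+u^{(i)}+w^{(i)}$.

\subsection{Favourable bridges}

We say that a displacement $u$ gives a \emph{gain} $g>0$ at \emph{cost} $\ell>0$ if
\begin{equation}
\Prob\big(V(0,u)\ge e^g\big)\ge e^{-\ell}.
\end{equation}
We call $s=\ell/g$ its \emph{price}. By Eq.~(\ref{super}), concatenating $\nu$ copies multiplies $u$,
$g$ and $\ell$ by $\nu$ and leaves the price unchanged. Given $\eta\in(0,1/2]$, put
\begin{equation}
L=e^{\ell/(2d+2)},\qquad \alpha=\frac{\eta}{8d}.
\end{equation}
We call $(u,g,\ell)$ \emph{admissible} if $s\le1-\eta$ and $|u|\le L^\alpha$.

Admissible triples with arbitrarily large cost exist for some $\eta$. Indeed, $\xi_{av}>\xi_{typ}$
means that $\E e^{X(0,re_1)}$ grows exponentially. By Eq.~(\ref{decomp}) with $M=1$ and by
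Eq.~(\ref{far}), for every large $n$ there is $u$ with $u_1=n$, $|u|\le Rn$ and
$\E V(0,u)\ge e^{2cn}$.

Since $V\le e^{n/\xi}$, some integer $g\in[0,n/\xi]$ then satisfies
$\Prob(V(0,u)\ge e^g)\ge e^{-g+cn}$. In particular $g\ge cn$. So $u$ gives the gain $g$ at cost
$\ell=(1-\eta)g$, with $\eta=\min(c\xi,1/2)$. The condition $|u|\le L^\alpha$ holds for large $n$.

\subsection{Lowering the price}

\noindent{\bf Proposition.} {\it There are $\gamma\in(0,1/2]$ and $B\ge2$, depending only on $d$ and
$\eta$, with the following property. If $(u_*,g,\ell)$ is admissible with price $s$, and $\ell$ is
large enough, then there is an admissible triple with price at most $(1-\gamma)s$ and cost in
$[2\ell,B\ell]$.}
\medskip

Since $g\le|u_*|/\xi$, we have $s\ge L^{-\alpha}$ for large $\ell$. Put
\begin{equation}
U=\{u:\ L/2\le u_1\le L,\ |u|\le RL\},\qquad Y=\frac{8d\ln L}{s}.
\end{equation}
If some $u\in U$ has $\Prob(V(0,u)\ge e^Y)\ge L^{-4d}$, it gives the gain $Y$ at cost $4d\ln L$. Its
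price is $s/2$, and we go directly to Step 3. In Steps 1 and 2 we assume that there is no such $u$.

\subsubsection*{Step 1. There are many neutral bridges}

Fix an integer $n\in[L/2,L]$, and use Eq.~(\ref{decomp}) with $M=\lfloor L\rfloor$, so that $N\le L^2$.
By Eq.~(\ref{apriori}), its left side is at least $e^{-2\ln^2N}$ with probability at least $1/2$.

The terms in which some $|x^{(i)}|$ exceeds $L^3$ add up to at most $e^{AL^2-cL^3}$, by
Eq.~(\ref{gapped}). With probability $1-O(1/L)$, all the bridges in the other terms satisfy
$V\le e^Y$. This follows from Eq.~(\ref{far}) and a union bound over $O(L^{4d-1})$ bridges.

Hence, with probability at least $1/3$, the sum in Eq.~(\ref{decomp}) with $V$ replaced by
$\tilde V=\min(V,e^Y)$ exceeds $\frac12e^{-2\ln^2N}$. Raise this sum to the power $s<1$, use
$(\sum t_i)^s\le\sum t_i^s$, and average over the independent slabs. This gives
\begin{equation}
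\frac16e^{-2\ln^2N}\le\Big(\sum_wK(w)^s\Big)^{M+1}\Big(\sum_{u:\,u_1=n}|u|^s\,\E\tilde V(0,u)^s\Big)^M .
\end{equation}
We have $\sum_wK(w)^s\le As^{1-d}\le AL^{(d-1)\alpha}$. So the last bracket is at least
$cL^{-(d-1)\alpha}$. The terms with $|u|>RL$ contribute less than any negative power of $L$, by
Eq.~(\ref{far}) and because $sL\ge L^{1-\alpha}$. In the other terms $|u|^s\le RL^{1-\eta}$.
Summing over the possible values of $n$, we find
\begin{equation}
\sum_{u\in U}\E\tilde V(0,u)^s\ge cL^{\eta-(d-1)\alpha}.
\label{many}
\end{equation}

Values $\tilde V^s\le L^{-d-1}$ contribute only $O(1/L)$ to this sum. Divide the remaining range of
$s\ln\tilde V$ into $O(\ln L)$ unit intervals. We obtain a level $g_0$ such that
\begin{equation}
-\frac{(d+1)\ln L}{s}\le g_0\le Y,\qquad
Q\equiv\sum_{u\in U}\Prob\big(V(0,u)\ge e^{g_0}\big)\ge L^{\eta-d\alpha}e^{-sg_0}.
\label{Q}
\end{equation}

\subsubsection*{Step 2. Alternating neutral and favourable bridges}

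Call a site $p$ \emph{marked} if $V^{loc}(p,p+u_*)\ge e^g/2$ and an independent coin attached to $p$
succeeds. By Eq.~(\ref{loc}), the coin can be chosen so that $p$ is marked with probability exactly
$e^{-\ell}=L^{-2d-2}$.

Put $k=\lceil2(d+2)/\eta\rceil$. A \emph{chain} is a sequence of marked sites $p_1,\dots,p_k$ such
that, with $q_0=0$ and $q_i=p_i+u_*$,
\begin{equation}
p_i-q_{i-1}\in U,\qquad V(q_{i-1},p_i)\ge e^{g_0}\qquad(1\le i\le k).
\end{equation}
The $2k$ bridges of a chain occupy disjoint slabs. The number ${\cal N}$ of chains therefore has mean
\begin{equation}
\E{\cal N}=(Qe^{-\ell})^k\ge L^{-(10d+2)k}.
\label{mean}
\end{equation}
By Eq.~(\ref{super}), every chain gives
\begin{equation}
V(0,q_k)\ge e^{g'},\qquad g'=k(g+g_0-\ln2).
\end{equation}

We now convert the mean (\ref{mean}) into a probability. All chains lie in a box ${\cal B}$ with at
most $L^{d+1}$ sites, so that ${\cal N}\le L^{(d+1)k}$. Split ${\cal B}$ into $\rho^d$ classes
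according to the coordinates modulo $\rho=\lceil3RL^\alpha\rceil$. Within a class the marks are
independent.

Put $j=(11d+3)k+2$. Since $|{\cal B}|e^{-\ell}\le1/L$, the probability that some class contains $j$
marks is at most $\rho^dL^{-j}\le L^{1-j}$. This event contributes at most $L^{-(10d+2)k-1}$ to
$\E{\cal N}$, which is less than half of it. On the complementary event, ${\cal N}\le(j\rho^d)^k$.
Hence
\begin{equation}
\Prob({\cal N}\ge1)\ge\frac12\left(\frac{Qe^{-\ell}}{j\rho^d}\right)^k .
\label{prob}
\end{equation}

The endpoint $q_k$ takes at most $L^{d+1}$ values. By Eqs.~(\ref{Q}) and (\ref{prob}), and since
$\ell=sg$, one of them gives the gain $g'$ at a cost of at most
\begin{equation}
sg'-\big[k(\eta-2d\alpha)-d-1\big]\ln L+O(1)\ \le\ sg'-\ln L\ \equiv\ \ell' .
\end{equation}
Here we used $k(\eta-2d\alpha)=3k\eta/4\ge\frac32(d+2)$. The bounds on $g_0$ give
\begin{equation}
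k(d+1)\ln L-O(1)\le sg'\le k(10d+2)\ln L .
\end{equation}
The new price $\ell'/g'$ is thus at most $(1-\gamma)s$, with $\gamma=1/[k(10d+2)]$.

\subsubsection*{Step 3. Restoring admissibility}

In both cases we have obtained a price at most $(1-\gamma)s$, a cost between $\ln L$ and
$k(10d+2)\ln L$, and a displacement $O(L)$. Concatenate $\nu=\lceil(4d+4)/\alpha\rceil$ copies.
The cost becomes at least $2\ell/\alpha$, so the new value of $L^\alpha$ is at least $L^2$, which
exceeds the new displacement. The cost is at most $B\ell$ with $B=\nu k(10d+2)/(2d+2)$.
This proves the Proposition.

\subsection{Iteration and consequence for the correlation}

Apply the Proposition repeatedly. After finitely many steps the price is below $1/2$. From then on
we can use $\eta=1/2$, so that $\gamma$ and $B$ depend only on $d$. At each step the price is
multiplied by at most $1-\gamma$, and the cost by at most $B$. We thus obtain admissible triples with
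\begin{equation}
\ell\to\infty,\qquad g\ge c\,\ell^{1+a_0},\qquad a_0=\frac{|\ln(1-\gamma)|}{\ln B}>0 .
\label{superlin}
\end{equation}

Concatenate such a bridge with its mirror image in the transverse directions. This gives a bridge
along the axis, of length $n=2u_1$, with gain $2g$ and cost $2\ell$. Put $p=e^{-2\ell}$,
$M=\lceil1/(2p)\rceil$ and $r=Mn\le e^{3\ell}$. Let $\bar\Delta=\max_{r'\le r}\Delta(r')$.

For $0\le i<M$, let ${\cal A}_i$ be the event $V(ine_1,(i+1)ne_1)\ge e^{2g}$, thinned by a coin so as
to have probability $p$. These events are independent. Let ${\cal A}_i'$ be the intersection of
${\cal A}_i$ with the two events
\begin{equation}
X(0,ine_1)\ge-4\bar\Delta,\qquad X((i+1)ne_1,re_1)\ge-4\bar\Delta .
\end{equation}
Each of these two has probability at least $3/4$, by Markov's inequality. All three events are
increasing in the independent variables $J$, $-h$ and the coins. The Harris inequality therefore
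gives $\Prob({\cal A}'_i)\ge9p/16$. Since $1/2\le Mp\le2/3$,
\begin{equation}
\Prob\Big(\bigcup_i{\cal A}'_i\Big)\ge\frac9{16}Mp-\frac12(Mp)^2\ge\frac18 .
\end{equation}

On this union, (P1) and Eq.~(\ref{super}) give $X(0,re_1)\ge2g-8\bar\Delta$. Hence
$\bar\Delta\ge(2g-8\bar\Delta)/8$, that is, $\bar\Delta\ge g/8$. With Eq.~(\ref{superlin}),
\begin{equation}
\max_{r\le e^{3\ell}}\Delta(r)\ge c\,\ell^{1+a_0}
\end{equation}
along a sequence $\ell\to\infty$. Theorem 2 follows for any $a<\min(a_0,1)$.

\section{Comparison with the Cayley tree}
\label{sec_tree}

In the localized phase of the polymer on the Cayley tree, the logarithm of the partition function
consists of a linear term, a non-random term proportional to $\ln r$, and a random variable of order
one \cite{DS}. The upper tail of this variable is exponential. In the language of Section
\ref{sec_all}, the price cannot be lowered below a positive value. In \cite{MG} this is what keeps the
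Griffiths exponent $\mu$ positive at the transition on the tree.

The step of our proof that fails on the tree is Eq.~(\ref{prob}). Neutral bridges of length $L$ offer
a positive power of $L$ places at which to insert a favourable bridge (Eq.~(\ref{many})). On
$\mathbb{Z}^d$, the accessible volume is polynomial in $L$. A favourable bridge whose probability is a
large negative power of $L$ is therefore essentially unique in it, and different insertions give
different samples. On the tree the volume is exponential, such bridges are abundant, and the same
sample is counted many times.

Theorem 2 shows that this difference persists however large $d$ is. When $\xi_{av}>\xi_{typ}$, a
gapped model cannot obey $\ln C(r)=-r/\xi_{typ}-b\ln r+u$ with $\E|u|$ bounded, for any constant $b$.

\section{Conclusion}
\label{sec_concl}

Two properties that were inferred in \cite{MG} from the lowest-order directed-path approximation have
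been replaced by bounds on the exact ground state.

(i) In $d=2$, deviations from the typical exponential decay grow with an exponent of at least $1/5$,
for arbitrarily weak regular disorder. This holds in the gapped phase, and also wherever
$\xi_{av}$ and $z$ are finite.

(ii) In every finite dimension, a gapped phase with $\xi_{av}>\xi_{typ}$ has deviations larger than
$(\ln r)^{1+a}$. There is no finite dimension above which it behaves as on the Cayley tree.

These results fall short of the full picture proposed in \cite{MG}. The bounds hold along sequences
of scales, and they do not separate the random part of the deviation from its mean. The predicted
value in $d=2$ is $1/3$. For $d\ge3$ we obtain no power law, and we do not treat weak disorder or the
Griffiths phase. In the Griffiths phase of $d=2$, (H1) and (H2) are hypotheses. Finally, our constants
are not uniform as the transition is approached, so we prove nothing about the divergence of $z$ at
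criticality.

\appendix

\section{Reminder on correlation inequalities}

At inverse temperature $\beta$, the model is the continuous-time limit of a classical Ising ferromagnet
on $\Lambda$ times a time circle \cite{AKN,BG}. The inequalities (P1)--(P3) pass to this limit, to
$\beta\to\infty$, and to infinite regions.

(P1) \emph{Griffiths inequalities.} $G^\Lambda$ is non-negative, increases with $\Lambda$ and with the
couplings, and decreases with the fields. It satisfies
$G^\Lambda(x,z;t+t')\ge G^\Lambda(x,y;t)\,G^\Lambda(y,z;t')$.
Comparison with an isolated bond gives $C^\Lambda(x,y)\ge J_{xy}/\sqrt{J_{xy}^2+(h_x+h_y)^2}$ for
neighbours. Comparison with an isolated spin gives $\chi^\Lambda(x,y)\ge C^\Lambda(x,y)/h_y$.

(P2) \emph{Messager--Miracle-Sol\'e inequality} \cite{MMS}. Reflection in time is a symmetry of every
sample, so that $G^\Lambda(x,y;t)\le C^\Lambda(x,y)$. Consequently, if $C^\Lambda(x,y)\le C_0\le A$
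and $G^\Lambda(x,y;t)\le Ae^{-|t|/\tau}$, then
\begin{equation}
\chi^\Lambda(x,y)\le2\tau\,C_0\left(1+\ln\frac A{C_0}\right).
\label{timeint}
\end{equation}

(P3) \emph{Simon--Lieb inequality} \cite{SL}. For $x\in S\subset\Lambda$,
\begin{equation}
G^\Lambda(x,y;t)\le G^S(x,y;t)+\sum_{u\in S,\,v\in\Lambda\setminus S}J_{uv}\int dt'\,
G^S(x,u;t')\,G^\Lambda(v,y;t-t'),
\end{equation}
where the first term is absent if $y\notin S$. Thus, for $F=\chi$, and by (P2) also for $F=C$,
\begin{equation}
F^\Lambda(x,y)\le F^S(x,y)+\sum_{u\in S,\,v\in\Lambda\setminus S}\chi^S(x,u)\,J_{uv}\,F^\Lambda(v,y).
\end{equation}
The case $y\in S$ has the same proof as the usual one. By the switching lemma for nested graphs
\cite{ADS}, the difference of the two classical correlations is the weight of a current on $\Lambda$
with sources $x,y$ and a sourceless current on $S$, such that $x$ and $y$ are not connected within $S$.
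The cluster of $x$ in $S$ then has an outgoing bond $(u,v)$ on which the first current is odd. Removing
one unit of current from this bond and switching the sources $x,u$ gives the bound.

(P4) \emph{Random-cluster representation} \cite{AKN,BG}. Place links between neighbouring time lines
at rate $2J_{ij}$, and cuts on each line at rate $h_i$. Weight each configuration by $2$ to the power
of the number of clusters. Then the correlation between two space-time points is the probability that
they are connected. This measure satisfies the FKG inequality, for the order in which links are added
and cuts are removed. It is stochastically increasing in $J$ and decreasing in $h$. Its cuts are
dominated by a Poisson process of rate $2h_i$.

\begin{thebibliography}{99}
\bibitem{fisher} D. S. Fisher, Phys. Rev. Lett. 69, 534 (1992); Phys. Rev. B 51, 6411 (1995).
\bibitem{motrunich} O. Motrunich, S.-C. Mau, D. A. Huse and D. S. Fisher, Phys. Rev. B 61, 1160 (2000).
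\bibitem{kovacs} I. A. Kov\'acs and F. Igl\'oi, Phys. Rev. B 83, 174207 (2011); arXiv:1109.4267.
\bibitem{kramer} C. Kr\"amer, J. A. Koziol, A. Langheld, M. H\"ormann and K. P. Schmidt, arXiv:2403.05223.
\bibitem{klein} M. Campanino, A. Klein and J. F. Perez, Commun. Math. Phys. 135, 499 (1991);
A. Klein, Ann. Probab. 22, 1227 (1994).
\bibitem{MG} C. Monthus and T. Garel, arXiv:1110.3145.
\bibitem{MG2} C. Monthus and T. Garel, J. Stat. Mech. P01008 (2012); arXiv:1206.6997.
\bibitem{lapas} L. C. Lapas, M. S. Gomes-Filho and F. A. Oliveira, arXiv:2611.26166.
\bibitem{WA} J. Wehr and M. Aizenman, J. Stat. Phys. 60, 287 (1990).
\bibitem{NP} C. M. Newman and M. S. T. Piza, Ann. Probab. 23, 977 (1995).
\bibitem{GP} G. R. Grimmett and M. S. T. Piza, Commun. Math. Phys. 189, 465 (1997).
\bibitem{CV} F. Comets and V. Vargas, ALEA 2, 267 (2006).
\bibitem{JL} S. Junk and H. Lacoin, arXiv:2402.02562.
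\bibitem{nakajima} S. Nakajima, Electron. Commun. Probab. 24, paper 65 (2019).
\bibitem{BG} J. E. Bj\"ornberg and G. R. Grimmett, J. Stat. Phys. 136, 231 (2009).
\bibitem{DS} B. Derrida and H. Spohn, J. Stat. Phys. 51, 817 (1988).
\bibitem{AKN} M. Aizenman, A. Klein and C. M. Newman, in {\it Phase Transitions: Mathematics,
Physics, Biology}, ed. R. Koteck\'y (World Scientific, 1993).
\bibitem{MMS} A. Messager and S. Miracle-Sol\'e, J. Stat. Phys. 17, 245 (1977).
\bibitem{SL} B. Simon, Commun. Math. Phys. 77, 111 (1980); E. H. Lieb, Commun. Math. Phys. 77, 127 (1980).
\bibitem{ADS} M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. 334, 719 (2015).
\end{thebibliography}

\end{document}
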